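# Timed session types: liveness-preserving subtyping and exact complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartoletti, Cimoli and Murgia proved that three problems are decidable for timed session types: compliance, existence of a compliant partner, and semantic subtyping. Their compliance is deadlock freedom, which allows an interaction to stop time or never finish. We prove that the three problems remain decidable when compliance also requires timelock freedom, absence of Zeno runs, or fair termination. We also determine the complexity for all four notions, including the original one. Subtyping is PSPACE-complete with one clock per type and EXPTIME-complete with two or more. Finite types have the same testing power as arbitrary partners, but a smallest compliant type can be exponentially large.

## 1. Introduction

### Previous results

For synchronous binary timed session types, Bartoletti, Cimoli and Murgia [1] proved decidability of compliance, of *admissibility* (existence of a compliant partner), and of semantic subtyping. They state no complexity bounds. They point out in [1, §10] that compliant types can be Zeno, and that this can be checked for a given pair. They do not treat admissibility or subtyping under such a requirement. To my knowledge, these remain the best results for the model.

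The closest other work is as follows.

- Sufficient conditions for progress or non-Zenoness of asynchronous timed protocols, and sound refinements, appear in [3, 5, 6, 7, 19].
- For timed I/O automata, [9] gives the weakest congruence preserving safety and bounded liveness. The specification theory of [12] leaves time divergence to future work.
- Without time, ordinary synchronous subtyping is decidable in quadratic time [20]. Padovani [18] characterised and decided the subtyping that preserves fair termination. Its asynchronous version is undecidable [8].

### New results

We consider four notions of compliance κ, defined formally in §2.

- **S**: no deadlock is reachable. This is the notion of [1].
- **T**: S holds, and every run can be continued to success or to a time-divergent run. This is the non-Zenoness of [5] and [1, §10].
- **Z**: S holds, and every infinite run is time-divergent.
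- **F**: S holds, and every run can be continued to success. This is called feasibility or fair termination [7, 18].

Write p ⊑_κ q if every κ-partner of q is a κ-partner of p. Constants are written in binary.

**Theorem 1.** For each κ ∈ {S, T, Z, F}, the three problems have the following complexity.

| | at most one clock per type | two, or arbitrarily many, clocks per type |
|---|---|---|
| compliance | PSPACE-complete | PSPACE-complete |
| admissibility | in P | EXPTIME-complete |
| subtyping | PSPACE-complete | EXPTIME-complete |

**Theorem 2.** For each κ, admissibility and ⊑_κ are the same whether partners range over finite types or over arbitrary, possibly non-computable, endpoints.

**Theorem 3.** A κ-partner of a κ-admissible type can be computed, as a graph, in exponential time. Exponential size is unavoidable: there are two-clock types pₙ of size O(n), admissible in all four senses, such that every type compliant with pₙ contains at least 2ⁿ − 1 atomic constraints.

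The upper bound for compliance is a standard region argument, and so are the EXPTIME upper bounds for S. The main new results are decidability of admissibility and subtyping for T, Z and F, the one-clock algorithms, Theorem 2, and the lower bounds.

### Why a new method is needed

In [1], subtyping is reduced to compliance of p with the "canonical compliant" of q. This reduction fails for T and F. In the notation of §2, let

 q = rec X. !a{x≤1; x}.( ?b{true; x}.X + ?c.1 ),

 r = rec X. ?a{true; e}.( !b{e=0; y}.X ⊕ !c{e=0 ∧ y>0}.1 ),

and let p be q with x≤1 replaced by x=0. The canonical compliant of q is q with inputs and outputs exchanged, and p is F-compliant with it. Also, r is an F-partner of q. Yet p and r together never finish and never let time pass.

There is a second obstacle. The actions in a choice must be distinct, so a type cannot change its control state, or choose its resets, according to *when* a message arrives. A strategy on the region graph therefore need not be a type. We show that a type can still observe any bounded window of the past, and that this is enough.

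## 2. Preliminaries

### Types and endpoints

Types are the closed terms of the grammar of [1]:

 p ::= 1 | ⊕ᵢ !aᵢ{gᵢ; Rᵢ}.pᵢ | Σᵢ ?aᵢ{gᵢ; Rᵢ}.pᵢ | rec X.p | X.

Choices are finite and nonempty and have pairwise distinct actions. Recursion is guarded. Each Rᵢ is a set of clocks to reset. Guards are Boolean combinations of atoms x ∘ d and x − y ∘ d, with d ∈ ℕ and ∘ ∈ {<, ≤, =, ≥, >}. True guards and empty resets may be omitted.

A type denotes a finite graph, with one *location* for each occurrence of 1 or of a choice. Conversely, each such graph unfolds into a term. Our upper bounds hold for graphs, and our hardness results hold already for terms.

A *move* is a pair m = (δ, a) of a delay δ ≥ 0 and an action. A *word* w is a finite sequence of moves, and dur(w) is its total delay. An *endpoint* is a state s of any deterministic transition system labelled by moves, in which every state has a *polarity*: !, ? or final. Final states have no moves. We write M(s) for the set of moves of s, and s·w for the state reached by w.

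The states (ℓ, ν) of a type, with ν a clock valuation, are endpoints. If ℓ has a branch a{g; R} to ℓ′ and ν+δ satisfies g, then (δ, a) leads to (ℓ′, (ν+δ)[R:=0]). We identify a type with its initial state, in which all clocks are 0. Different types have disjoint clocks.

### Compliance

A *run* of a pair (s, r) is a finite or infinite sequence of moves that both can perform. The pairs (s·w, r·w), for finite runs w, are *reachable*. A pair is *good* if both endpoints are final, or if one has polarity !, the other has polarity ?, and

 ∅ ≠ M(sender) ⊆ M(receiver).

A pair is **S**-compliant if all reachable pairs are good. This is the coinductive characterisation of compliance proved in [1, §3]. An S-compliant pair is moreover:

- **T**-compliant if every reachable pair has a finite run that ends in a final pair or lasts at least 1;
- **Z**-compliant if every infinite run has infinite duration;
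- **F**-compliant if every reachable pair has a run that ends in a final pair.

Repeating the condition for T gives the formulation in §1. Each of Z and F implies T. All four notions are inherited by reachable pairs.

A κ-*partner* of s is any endpoint κ-compliant with s. We define admissibility and ⊑_κ using arbitrary endpoints. By Theorem 2, the definitions for S agree with those of [1].

To treat the notions together, we add a clock z that is never reset. The *goal* Γ is the following set of pairs (s, z):

- all pairs, for S;
- those with s final, for F;
- those with s final or z ≥ 1, for T and Z.

The set Γ is closed under moves. A word v *attains the goal* from s if (s·v, dur(v)) ∈ Γ. If v′ attains the goal from s·v, then vv′ attains it from s.

For an S-compliant pair, T and F say that every reachable pair has a run attaining the goal. Z says that no reachable pair has an infinite run whose prefixes all miss the goal. Indeed, an infinite run of finite duration has a suffix lasting less than 1.

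### Regions

Let C ≥ 1 bound the constants of the input. Two states, or tuples of states possibly extended by z, lie in the same *region* if they have the same locations and satisfy the same atoms with constants at most C. A union of regions is called *regional*.

We use the following standard facts [2, 4]. With k clocks there are at most (2C+3)^(k²) regions per tuple of locations, and each is defined by a guard of polynomial size. Region equivalence is a time-abstract bisimulation: it respects guards and resets, and each delay from a state is matched by some delay from any equivalent state.

Consequently, quantifying over moves or paths preserves regionality and can be done on the region graph. This graph has exponential size, and its edges can be tested in polynomial space.

**Proposition 4.** Compliance is in PSPACE for each κ.

*Proof.* Goodness and Γ are regional. S fails if and only if a region of pairs that are not good is reachable. Given S, the notion T or F fails if and only if some reachable region, extended by z = 0, cannot reach Γ. The notion Z fails if and only if some such region starts a path that enters a cycle while avoiding Γ. By Savitch's theorem, all these tests need only polynomial space. ∎

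## 3. What a type can observe

Fix a finite alphabet containing the actions of the given types. A *monitor* is a complete deterministic finite automaton over this alphabet, whose transitions reset clocks and have no guards. It starts with all clocks at 0. It reads (δ, a) by waiting δ and then taking its a-transition.

A set U of words is *observable* if there are a monitor and a guard g_μ for each of its control states μ such that

 w ∈ U ⇔ the configuration (μ, ν) reached after w satisfies ν ⊨ g_μ.

By the product construction, observable sets are closed under Boolean operations.

A type p becomes a monitor if we ignore its guards and send missing actions to a sink. Let p⟨w⟩ be its configuration after w. This is either the sink, which we regard as having no moves, or a state of p. It equals p·w whenever p·w is defined.

**Lemma 5.** If U is observable, so is {wm : w ∈ U, m any move}. For each type p, the set {wm : m ∉ M(p⟨w⟩)} is observable.

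*Proof.* Add to the given monitor a clock e that is reset at every move. Replace each clock by two copies and a pointer to the current copy. To reset a clock, flip its pointer and reset the new current copy. Store in the control state the current and previous pointers, the previous control state, and the last action.

Let ν be the original valuation after w. After w(δ, a), the copy x⁻ selected by the previous pointer has value ν(x)+δ, and e⁻ has value δ. Hence

 ν(x) = x⁻ − e⁻ and ν(x) − ν(y) = x⁻ − y⁻.

So every guard on ν, or on ν+δ, is equivalent to a guard on the present clocks. This proves both claims. ∎

**Lemma 6.** For each type q and observable set U there is a type q[U] with the following properties. Every word w that q[U] can perform can also be performed by q. Moreover:

- if q·w is final, so is q[U]·w;
- if q·w has polarity !, then q[U]·w has polarity ? and the same moves;
- if q·w has polarity ?, then q[U]·w has polarity ! and moves {m ∈ M(q·w) : wm ∈ U}.

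*Proof.* Take the product of the graph of q with a monitor for U, on disjoint clocks, and exchange ! and ?. Each branch keeps the guard from q and performs the resets of both components.

Consider an output branch on which the monitor resets R and enters μ. Conjoin to its guard the formula g_μ with 0 substituted for the clocks in R. This formula simplifies to a guard, and it holds exactly when the extended word lies in U. Actions in each choice remain distinct. The properties follow by induction on w. ∎

## 4. Admissibility

Fix κ and a type q. The construction below follows the usual fixed-point approach to timed games [10, 17].

For a set Y of states, or of states extended by z, let Pre(Y) consist of the states with some move into Y. Let Cpre(Y) consist of

- the ?-states with some move into Y, and
- the !-states that have a move and all of whose moves lead into Y.

Let Op be Cpre if κ = Z, and Pre otherwise. Let Fin be the set of final states. For a set X of states of q, put X̂ = X × ℝ≥0 and define

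 A₀(X) = X̂ ∩ Γ,  Aₖ₊₁(X) = Aₖ(X) ∪ (X̂ ∩ Op(Aₖ(X))),  A(X) = ⋃ₖ Aₖ(X),

 Φ(X) = { s ∈ X ∩ (Fin ∪ Cpre(X)) : (s, 0) ∈ A(X) }.

Thus Aₖ(X) is the set from which the goal can be reached, or for Z forced, within k moves inside X.

The operator Φ is monotone, satisfies Φ(X) ⊆ X, and preserves regionality. Iterate it from the set of all states. The iteration stabilises at a regional set K, which contains every fixed point of Φ.

Choose N ≥ 1 with A_N(K) = A(K). Both N and the number of iterations can be bounded by the number of regions. So K and the sets Aₖ(K) are computable in exponential time.

Call a word *viable* from t if t can perform it and all states visited, including t, lie in K.

**Lemma 7.**

(a) Every state of q that has a κ-partner lies in K.

(b) If w is viable from q, then there is an observable U such that q[U] is a κ-partner of q and w is a run of (q, q[U]).

*Proof.* (a) Suppose a regional set X contains all states that have partners. It suffices to show that Φ(X) does too. Let s have a partner r. All states of q along runs of (s, r) lie in X. Goodness then gives s ∈ Fin ∪ Cpre(X).

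If κ ≠ Z, a run attaining the goal shows that (s, 0) ∈ A(X).

Let κ = Z. Since X is regional, the sets Aₖ(X) stabilise, so X̂ ∩ Cpre(A(X)) ⊆ A(X). Consider an extended state outside A(X), reached by a run of (s, r). It is not final.

- If it has polarity !, it has a move leading outside A(X), and the partner accepts that move.
- If it has polarity ?, all its moves lead outside A(X), and the partner sends one of them.

So (s, 0) ∉ A(X) would give an infinite run avoiding A(X), and hence avoiding Γ. This contradicts Z-compliance.

(b) For κ ≠ Z, take U = {v : q⟨v⟩ ∈ K}. Since K ⊆ Fin ∪ Cpre(K), the finite runs of (q, q[U]) are exactly the viable words, and all reachable pairs are good. Since K × {0} ⊆ A(K), each reachable pair has a run attaining the goal.

For κ = Z, write Aₖ for Aₖ(K). The set Γ is closed under moves and K ⊆ Fin ∪ Cpre(K), so every non-final element of A₀ lies in Cpre(A₀). By induction on k,

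 every non-final element of Aₖ₊₁ lies in Cpre(Aₖ). (1)

Let n = |w|, and split the moves after the first n into blocks of N. Let U consist of the words v such that q⟨v⟩ ∈ K and, if |v| = n + iN + j with i ≥ 0 and 1 ≤ j ≤ N,

 (q⟨v⟩, duration of the last j moves of v) ∈ A_{N−j}.

This set is observable. The monitor counts up to n and then modulo 2N, and it times the blocks with two clocks used alternately. All prefixes of w lie in U, so w is a run.

We show by induction that every finite run v lies in U and reaches a good pair. Suppose v ∈ U and q·v is not final. If |v| < n, use K ⊆ Fin ∪ Cpre(K). Otherwise use (1), together with K × {0} ⊆ A_N at the start of a block. In each case, a !-state has a move and all its moves extend v within U, while a ?-state has some move extending v within U. This completes the induction.

Every completed block ends in A₀. So it ends in a final state or lasts at least 1. Hence all infinite runs diverge. ∎

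Take w empty. We obtain that q has a partner if and only if q ∈ K, and that in this case it has a partner that is a type, computable as a graph in exponential time. This proves the EXPTIME bound for admissibility, the admissibility part of Theorem 2, and the first part of Theorem 3.

## 5. Subtyping

Fix types p and q, and let K and N be computed for q. For t ∈ K, put M_K(t) = {m ∈ M(t) : t·m ∈ K}. If t has polarity !, then M_K(t) = M(t).

The *comparison graph* H has vertices (s, t), where s is a state of p and t ∈ K. For each m ∈ M(s) ∩ M_K(t) it has an edge from (s, t) to (s·m, t·m). The polarity of a vertex is that of t. A vertex is *reachable* if it is reachable from (p, q).

A vertex (s, t) is *aligned* if s and t have the same polarity and

- ∅ ≠ M(s) ⊆ M(t), when this polarity is !;
- M_K(t) ⊆ M(s), when it is ?.

An *escape* at a !-vertex (s, t) is a move in M(t) ∖ M(s).

For κ ∈ {T, F}, extend the vertices of H by the clock z. A *trap* is a set D of triples (s, t, z) such that:

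- **(D1)** (t, z) ∉ Γ for every (s, t, z) ∈ D;
- **(D2)** every edge from a !-vertex of D ends in D;
- **(D3)** every element of D has a path inside D, possibly empty, to a vertex with an escape.

In a trap, a partner can keep p away from the goal, while q can always get out. Traps are the timed counterpart of a failure of Padovani's convergence condition [18].

Unions of traps are traps, so there is a greatest trap D\*. To compute it, start from the triples satisfying (D1) and repeatedly delete those violating (D2) or (D3). Each stage is regional. Hence D\* is regional and computable in exponential time.

**Theorem 8.** The following are equivalent.

(a) p ⊑_κ q.

(b) Every *type* that is a κ-partner of q is a κ-partner of p.

(c) Either q ∉ K, or both of the following hold:

- (i) every reachable vertex of H is aligned;
- (ii) if κ ∈ {T, F}, no reachable vertex (s, t) has (s, t, 0) ∈ D\*.

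*Proof.* Clearly (a) implies (b).

**(c) implies (a).** Let r be a partner of q. Then q ∈ K by Lemma 7(a).

Suppose w is a run of both (p, r) and (q, r). By Lemma 7(a), w is viable. So (s, t) = (p·w, q·w) is reachable, and hence aligned. Put r′ = r·w.

- If t is final, so are s and r′.
- If t has polarity !, then ∅ ≠ M(s) ⊆ M(t) ⊆ M(r′).
- If t has polarity ?, then ∅ ≠ M(r′) ⊆ M_K(t) ⊆ M(s), again using Lemma 7(a).

Thus (s, r′) is good, and its common moves are common moves of (t, r′). By induction, (p, r) is S-compliant and all its runs are runs of (q, r). This settles S and Z.

Let κ ∈ {T, F}. Suppose that some reachable pair (s, r′) = (p·w, r·w) has no run attaining the goal. Put t = q·w and

 D = { (s·v, t·v, dur(v)) : v is a finite run of (s, r′) }.

Condition (D1) holds by assumption and alignment. Condition (D2) holds because the partner accepts every output.

For (D3), fix v. The pair (t·v, r′·v) has a run v′ attaining the goal. This is not a run of (s·v, r′·v), for otherwise vv′ would attain the goal from s. Consider the first move of v′ that the p-side cannot perform. It leads the q-side into K, so by alignment it cannot occur at a ?-vertex. It is therefore an escape, and the part of v′ before it is a path in D.

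So D is a trap containing (s, t, 0), contradicting (ii).

**(b) implies (c).** Let q ∈ K.

Suppose first that (i) fails, and let w lead in H to a vertex (s, t) that is not aligned.

- If s and t both have polarity ?, choose m ∈ M_K(t) ∖ M(s) and apply Lemma 7(b) to wm.
- Otherwise, apply Lemma 7(b) to w.

We obtain a partner r = q[U] of q such that w is a run of (p, r). In the first case, r·w can send m, which s refuses. In the second case, Lemma 6 shows that goodness of (s, r·w) would imply alignment of (s, t). So in both cases (s, r·w) is not good, and (b) fails.

Suppose now that (ii) fails. Let w₀, of length n, lead in H to a vertex (s, t) with (s, t, 0) ∈ D\*. For |w| ≥ n, put

 θ(w) = ( p⟨w⟩, q⟨w⟩, duration of w after its first n moves ).

The set V = {w : |w| ≥ n and θ(w) ∈ D\*} is observable.

Call a move m following a prefix v *illegal* if m ∉ M(p⟨v⟩). Call w *confined* if w ∈ V and none of its last N moves is illegal (none at all, if |w| < N). Define

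 U = { wm : q⟨wm⟩ ∈ K, and wm ∈ V if w is confined }.

By repeated use of Lemma 5, U is observable. Let r = q[U]. This partner keeps the interaction in D\*, but suspends the restriction for N moves whenever it sees a move that p could not make.

*Claim 1: r is a κ-partner of q.*

Every finite run w of (q, r) is viable. For goodness, we need only check that r has a move when q·w has polarity ?. If w is not confined, this follows from K ⊆ Fin ∪ Cpre(K). If w is confined, the path given by (D3) from θ(w) is nonempty, and its first move is permitted.

Now let w be any finite run. Choose a word v of length at most N that is viable from q·w and attains the goal. After a run that is not confined, every move into K is permitted. So either wv is a run, and we are done, or w extends to a confined run w′.

In the latter case, follow the path given by (D3) from θ(w′). Its moves are permitted, because they lead into V. Then perform the escape, which is an output of q and so is accepted by r. Call the resulting run w″.

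The last move of w″ is illegal. So no extension of w″ by fewer than N moves is confined. Hence every word of length at most N that is viable from q·w″ can be played, and one of them attains the goal. The whole continuation of w then attains the goal too.

*Claim 2: r is not a κ-partner of p.*

Words shorter than n are not confined. So w₀ is a run of (p, r), and it is confined. Every longer finite run of (p, r) extending w₀ is confined as well. Indeed, it contains no illegal move, and it remains in V by (D2) at !-vertices and by the definition of U at ?-vertices. By (D1), no continuation of w₀ reaches a final pair or, when κ = T, lasts at least 1.

The two claims show that (b) fails. ∎

Alignment is regional, so condition (c) can be checked in exponential time. This proves the EXPTIME bound for subtyping and completes the proof of Theorem 2.

## 6. One clock per type

### Admissibility

Let q have one clock. Its constants, together with 0, cut ℝ≥0 into points and open intervals, which we call *cells*, following the partition used in [16]. A set of states is *cellular* if it is a union of sets {ℓ} × cell.

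**Lemma 9.** The set K is cellular and computable in polynomial time.

*Proof.* **Step 1: K is cellular.** Let v and v′ lie in the same cell. Choose an increasing piecewise-linear bijection h of ℝ≥0 that fixes the constants and maps v to v′. Choose an integer L such that all slopes of h are at least 1/L.

The map (ℓ, u) ↦ (ℓ, h(u)) is an automorphism of the transition system of q, provided that a delay δ from u is relabelled as h(u+δ) − h(u). It shortens durations by a factor of at most L.

For T, apply K × {0} ⊆ A_N(K) a total of L times. From any state of K, this gives a path inside K, of at most LN moves, that ends in a final state or lasts at least L. For Z, such a path can be forced. Its image ends in a final state or lasts at least 1. For S and F, durations are irrelevant.

In all cases the image of K is a fixed point of Φ, so it is contained in K. Thus (ℓ, v) ∈ K implies (ℓ, v′) ∈ K.

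**Step 2: Φ(X) is computable in polynomial time for cellular X.** At each location, put (v, z) ∼ (v′, z′) if v and v′ lie in the same cell and one of the following holds:

- z, z′ ≥ 1;
- z, z′ < 1, we have z = 0 ⇔ z′ = 0, and the numbers f = v+1−z and f′ = v′+1−z′ lie in the same cell.

We check that ∼ is a time-abstract bisimulation. The first case is immediate. In the second, v < f and v′ < f′. So some increasing bijection h of ℝ≥0 fixes the constants and maps v to v′ and f to f′. Match a delay δ by δ′ = h(v+δ) − v′. Delays leave f and f′ unchanged. Also δ = 0 ⇔ δ′ = 0, and

 z+δ < 1 ⇔ v+δ < f ⇔ v′+δ′ < f′ ⇔ z′+δ′ < 1.

So the resulting states are equivalent. After a reset of the clock, f and f′ both equal 1 or both lie in (0,1). The interval (0,1) is contained in a cell, so resets preserve ∼.

There are polynomially many classes, each defined by a few linear inequalities. So the quotient is computable in polynomial time. The sets X̂ and Γ are unions of classes, and hence Φ(X) can be computed on the quotient.

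**Step 3: the algorithm.** Maintain a cellular set X ⊇ K, starting with all states. If Φ(X) = X, then X = K. Otherwise choose a state in X ∖ Φ(X). It is outside K, because K = Φ(K) ⊆ Φ(X). By Step 1, we may delete its whole cell at that location. There are polynomially many rounds. ∎

### Subtyping

**Proposition 10.** Subtyping between one-clock types is in PSPACE for each κ.

*Proof.* Let x be the clock of p and y the clock of q. No guard of H compares x with y. We may therefore use the coarser regions of Alur and Dill [2], which forget differences involving a clock once it exceeds C. Alignment, escapes and D\* are regional in this sense too.

By Lemma 9, condition (i) of Theorem 8 is a reachability test in a region graph, and so is in PSPACE. This settles S and Z. Assume that q ∈ K and (i) holds. It remains to check (ii).

**The case T.** Enumerate the reachable regions. For each, take a representative (s, t), with clock values x₀ and y₀. Whether (s, t, 0) ∈ D\* depends only on the triples with z < 1 reachable from it, on their escapes, and on their edges.

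In these triples, x ∈ [0,1) ∪ [x₀, x₀+1), and likewise for y. So they meet only O(1) regions per pair of locations. List these regions in polynomial space, and run the deletion algorithm for D\* on them.

**The case F.** Here z is irrelevant, and we omit it. Let Reach be the union of the reachable regions of H. It is closed under edges, and all its vertices are aligned. Put D = D\* ∩ Reach. This is a trap, and (ii) fails if and only if D ≠ ∅. We show that D has a description of polynomial size.

For vertices u and u′ with the same locations and with clock values (x, y) and (x′, y′), write u ≼ u′ if x ≤ x′ and y ≥ y′.

*Claim: if u ∈ D, u′ ∈ Reach and u ≼ u′, then u′ ∈ D.*

Alignment gives two matching properties for vertices u ≼ u′ in Reach.

- At polarity !, an edge (δ, a) from u′ is matched by the edge (δ + x′ − x, a) from u.
- At polarity ?, an edge (δ, a) from u is matched by the edge (δ + y − y′, a) from u′.

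In both cases, the target from u is ≼ the target from u′.

Let D′ be the upward closure of D in Reach. We show that D′ is a trap, which proves the claim. Condition (D1) is clear, and (D2) follows from the first property.

For (D3), let u ≼ u′ with u ∈ D. Follow the path from u towards an escape as far as its first !-vertex, and match it from u′ using the second property. We may thus assume that u = (s, t) and u′ = (s′, t′) have polarity !. If u = u′, or if u′ has an escape, we are done.

Otherwise M(s′) = M(t′) ≠ ∅. Choose an action a occurring in this set. Let G and G′ be the sets of clock values satisfying its guards in p and in q.

Suppose G is bounded. Then M(s′) = M(t′) shows that G′ is bounded and

 sup G − x′ = sup G′ − y′.

The action a is also available from s, so alignment of u gives

 sup G − x ≤ sup G′ − y.

Subtracting yields 0 ≤ x′ − x ≤ y′ − y ≤ 0. Hence u = u′, a contradiction.

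So G is unbounded and contains (C, ∞). The move (C+1, a) is then an edge from both u and u′. Its two targets lie in the same region, since each clock is 0 in both or exceeds C in both. The target from u lies in D by (D2). Hence so does the target from u′, and (D3) follows. The claim is proved.

Call a vertex an *axis vertex* if x = 0 or y = 0. For fixed locations, ≼ orders the axis vertices totally, according to x − y. A *threshold set* E is a set of axis vertices given, for each pair of locations, by one of the conditions

 true, false, x − y ≥ d, x − y > d, where d ∈ ℤ and |d| ≤ C.

By the claim, there is a threshold set E₀ such that E₀ ∩ Reach is the set of axis vertices of D.

For any threshold set E, let Y_E be the greatest set Y of non-final, non-axis vertices such that:

- every edge from a !-vertex of Y ends in Y ∪ E;
- every vertex of Y has a path through Y to a vertex of E, or to a vertex of Y with an escape.

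Put D_E = (E ∪ Y_E) ∩ Reach. This set is regional.

The non-axis part of D satisfies the two conditions for E₀, so D ⊆ D_{E₀}. Conversely, D_{E₀} is a trap: its axis vertices lie in D, and its other vertices satisfy the two conditions. Hence D = D_{E₀}. It follows that (ii) fails if and only if D_E is a nonempty trap for some threshold set E.

It remains to test membership in Y_E. An edge between non-axis vertices resets no clock, so it preserves x − y. Fix a rational representative of the region being tested, and consider the line on which x − y has its value. Cut this line wherever x or y equals 0, a constant of p or q, or |d| for a threshold d of E.

There are polynomially many pieces, and points of one piece can reach the same pieces by delays. The piece determines the truth of all guards and membership in K. It also determines whether a reset leads into E, because after a reset x − y equals x, −y or 0. So Y_E can be computed along this line on a graph of polynomial size.

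Membership in D_E is therefore in PSPACE, and so is the test that D_E is a nonempty trap. Enumerating all E completes the proof. ∎

## 7. Lower bounds

We store a counter in the difference between two clocks, as in [13]. Unfolding a graph into a term can cause an exponential blow-up, so we store the control state in the counter as well.

### PSPACE-hardness with one clock per type

A *bounded one-counter automaton* has finitely many control states and a counter ranging over {0, …, b}. Each transition tests that the counter lies in an interval and adds an integer to it. Numbers are in binary. Fearnley and Jurdziński [11] proved that it is PSPACE-complete to decide whether a given configuration is reachable from the initial state with counter 0.

Number the control states 0, …, n−1, with 0 initial. Encode (j, c) as j(b+1)+c, and put B = n(b+1). Trim the interval tests so that results stay in range, and drop transitions whose tests become empty. Each transition is now a rule

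 "if lᵢ ≤ v ≤ hᵢ, add kᵢ to v",

where [lᵢ, hᵢ] and [lᵢ+kᵢ, hᵢ+kᵢ] are contained in [0, B]. Add a rule, numbered 0, that tests for the target value and adds 0. The question is whether rule 0 can ever be applied, starting from v = 0.

Define a two-clock term σ, with a placeholder err, by

 Out(P) = !a{x=B; x}.P ⊕ !quit.1,

 In(k, P) = ?b{y=B+k; y}.P + ?quit.1,

 Pᵢ = In(−lᵢ, Out(In(lᵢ+B−hᵢ, Out(In(hᵢ−B+kᵢ, Xᵢ))))),

 σ = rec X. ( !quit.1 ⊕ ⊕ᵢ !aᵢ{x=B; x}.Pᵢ ).

Here X₀ = err, and Xᵢ = X for i ≠ 0. All constants in the guards are nonnegative.

Start from (x, y) = (v, 0) and ignore the quit branches. An output is possible if and only if v ≤ B, and it leads to (0, B−v). The input of In(k, ·) is then possible if and only if v+k ≥ 0, and it leads to (v+k, 0).

Along branch i, the successive counter values are therefore v−lᵢ, v+B−hᵢ and v+kᵢ. The branch can be completed exactly when lᵢ ≤ v ≤ hᵢ. So σ can reach err if and only if the target is reachable.

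Now split σ into one-clock types.

- Obtain p by erasing all guards and resets on inputs and setting err = !e.1.
- Obtain q by erasing all guards and resets on outputs and setting err = 1.
- Obtain r from q by exchanging inputs and outputs.

**Compliance.** The runs of (p, r) are exactly the move sequences of σ. A reachable pair is good unless it is at err, because senders can always quit and receivers have true guards. So if err is reachable, S fails.

If err is unreachable, S holds. Then F holds thanks to the quit branches. Z holds because successive outputs of p in an infinite run are B ≥ 1 apart. Thus, for every κ, the pair (p, r) is κ-compliant if and only if the target is unreachable.

**Subtyping.** Every state of q has a partner in all four senses: accept every output, and quit at the first opportunity. So K contains all states, and the reachable vertices of H are the reachable states of σ. They are aligned except at err.

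Every reachable !-vertex has a quit edge to a final vertex, so it lies in no trap. By (D3), no reachable vertex lies in a trap. By Theorem 8, p ⊑_κ q if and only if the target is unreachable.

Since PSPACE is closed under complement, both problems are PSPACE-hard.

### EXPTIME-hardness with two clocks

We adapt the use of countdown games in [14, 15]. Such a game is played on a finite graph with positive integer weights, written in binary, from a position (0, c₀). In position (j, c) with c > 0, Player 1 picks a weight d ≤ c of some edge leaving j, and loses if there is none. Player 2 then picks an edge j → j′ of weight d, and play continues from (j′, c−d). Player 1 wins when c = 0. Deciding the winner is EXPTIME-complete [14].

Let the vertices be 0, …, n−1. Put W = c₀+1 and B = nW. Represent (j, c) by the valuation x = jW + c₀ − c, y = 0. Define

 Q = rec X. ( Σ_{j,d} ?a_{j,d}{y=0 ∧ jW ≤ x ≤ jW+c₀−d}.Q_{j,d} + Σ_j ?win_j{y=0 ∧ x = jW+c₀}.1 ),

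 Q_{j,d} = ⊕_{j′} !b_{j′}{x=B; x}. ?b{y = B+(j′−j)W+d; y}.X.

Here d ranges over the weights at most c₀ of edges leaving j, and j′ ranges over the targets of the edges of weight d leaving j.

From the representation of (j, c), the partner can send exactly the actions a_{j,d} with d ≤ c, or win_j if c = 0. After a_{j,d}, the type chooses j′. The next input is forced. By the calculation made for σ, it leads to the representation of (j′, c−d).

A winning strategy for Player 1 therefore defines an S-partner of Q. Conversely, an S-partner must accept every b_{j′} and can always move on its own turn. Choosing one of its outputs at each turn gives a winning strategy. All runs have bounded length, so the four notions coincide for Q. Hence admissibility is EXPTIME-hard for every κ.

For subtyping, let

 p = ?a.1 and q = ?a.1 + ?b{x=0}.Q.

A partner of q is a partner of p exactly when it cannot begin by sending b. Some partner of q can begin by sending b exactly when Q is admissible. So p ⊑_κ q if and only if Q is not admissible. Subtyping is therefore EXPTIME-hard, even when both types are admissible.

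Together with Proposition 4 and §§4–6, this completes the proof of Theorem 1. ∎

### The size of partners

For n ≥ 1 and i ∈ {0, 1}, let

 Vᵢ = rec X. ( ?b{y=2 ∧ x < 2ⁿ+2; y}.X + ?c{y=0 ∧ 2ⁿ+i ≤ x < 2ⁿ+i+1}.1 ),

 pₙ = !a{x < 2ⁿ; y}.( ?e₀{y=0}.V₀ + ?e₁{y=0}.V₁ ).

The type pₙ has size O(n), and all its runs have bounded length.

Suppose a is sent at time τ ∈ [0, 2ⁿ). Then Vᵢ is entered with (x, y) = (τ, 0), and each b adds 2 to x. So Vᵢ can reach success exactly when ⌊τ⌋ ≡ i (mod 2).

Hence pₙ is admissible in all four senses. Moreover, after a, every partner must offer exactly one move, namely (0, eᵢ) with i = ⌊τ⌋ mod 2.

Let a type r be compliant with pₙ. After the move (τ, a), the location of r does not depend on τ, and each clock of r is either identically 0 or equal to τ. The guard of the branch e₀ at this location must hold exactly when ⌊τ⌋ is even. So its truth value changes at each of τ = 1, …, 2ⁿ−1.

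As a function of τ, each atom is locally constant except at one point at most. The guard therefore contains at least 2ⁿ − 1 atoms. This completes the proof of Theorem 3. ∎
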